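\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator\pf{PF}
\newcommand\pfn{\pf_n}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\EE{\mathbb{E}}
\newcommand\calg{\mathcal{G}}

\begin{document}

\title{Parking Functions and Gambler's Ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diaconis and Hicks showed that the distribution function of a random parking function, centered and scaled, tends to Brownian excursion. We give a short direct proof. Parking is a fair game, and after a Skorokhod embedding ``all cars park'' is exactly the event that a Brownian motion reaches $1$ before $0$. The excursion is read off from the conditioned Brownian motion. The proof uses no cycle lemma, invariance principle, local limit theorem or Vervaat transform, and it yields a coupling with uniform error $n^{-1/4+\epsilon}$. We also prove their shuffle theorem and their equality of ensembles in a few lines each.
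\end{abstract}

\section{Introduction}\label{sec1}

A one-way street has spots $1,\dots,n$, and $n$ cars enter it in turn. Car $i$ drives to spot $\pi_i$ and takes the first free spot from there on, if there is one.

\begin{defn}
The word $\pi=(\pi_1,\dots,\pi_n)$ is a \textit{parking function} if no car is left without a spot. Write $\pfn$ for the set of these words, and $[n]=\{1,\dots,n\}$.
\end{defn}

\begin{example}
The word $(1,3,1)$ is a parking function. The word $(1,3,3)$ is not.
\end{example}

To any word $w$ of positive integers attach the walk
\begin{equation}
Y_k(w)=1+\#\{i:w_i\leq k\}-k,\qquad k\geq0.
\label{11}
\end{equation}
It starts at $1$ and never drops by more than one in a step. By the usual pigeonhole criterion, a word of length $n$ is in $\pfn$ if and only if $Y_k\geq1$ for all $k\leq n$.

\citet{dh} answer three questions about a uniformly chosen $\pi\in\pfn$:
\begin{itemize}
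\item What is the shape of $F^\pi(x)=\frac1n\#\{i:\pi_i\leq nx\}$?
\item How is $\pi_1$ distributed?
\item Which patterns are exactly as likely in $\pi$ as in an unrestricted word?
\end{itemize}
The first answer lies deepest, and it is our main subject. Their Theorem 15 says that
\begin{equation}
\sqrt n\,[F^\pi(x)-x]_{0\leq x\leq1}\Longrightarrow(E_x)_{0\leq x\leq1},
\label{12}
\end{equation}
where $E$ is Brownian excursion, the length of a three-dimensional Brownian bridge.

Here is the idea of our proof. For a random word on $[n+1]$, the ratio $Y_k/(n+1-k)$ is a martingale, and the word parks just when this martingale reaches $1$ before $0$. Embed the martingale in a Brownian motion. Conditioning the word to park is then \textit{the same} as conditioning the Brownian motion to reach $1$ before $0$, which turns it into the length of a three-dimensional Brownian motion. All that is left to estimate is the clock of the embedding.

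Section~\ref{sec2} sets up the martingale and Section~\ref{sec3} proves \eqref{12}. Section~\ref{sec4}, which is not needed for \eqref{12}, treats the other two questions. Section~\ref{sec5} lists some problems.

\paragraph{Literature review}
Parking functions go back to \citet{konheim}. Diaconis and Hicks deduce \eqref{12} from a theorem of \citet{chassaing} on random trees. That route, the shortest we know of, has three parts. Pollak's rotation shifts an empirical process to start at its minimum. Donsker's theorem takes the empirical process to a Brownian bridge. Finally, the theorem of \citet{vervaat} identifies the shifted bridge as an excursion. This is quick to say, but the difficulty sits in the two quoted theorems. In particular, Vervaat derived his from a limit theorem of the same kind as \eqref{12}, and the later proof of \citet{biane} uses excursion theory. A second route views $Y$ as a conditioned Poisson walk and quotes \citet{kaigh} or \citet{caravenna}, whose proofs rest on local limit estimates. The argument below quotes no limit theorem at all. There is no passage to the limit under a rare conditioning, no tightness estimate for the walk, and no separate treatment of the two ends of the interval.

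Its ingredients have precedents. Lemma~\ref{lem1} is a form of the ballot theorem of \citet{takacs}, and its martingale proof is classical. \citet{brillinger} approximated the unconditioned empirical process by Skorokhod embedding. Closest in spirit, \citet{hkk} embed a random walk conditioned to stay nonnegative forever in a three-dimensional Bessel process, to prove a law of the iterated logarithm. The device of transferring a bound from all words to parking functions, at the price of a factor of order $n$, appears in \citet[Sect.~2.2]{dh}, where the argument is credited to Chatterjee. What we have not seen before is the exact identity of events in Lemma~\ref{lem2} and its use to prove \eqref{12}.

\section{Parking as a fair game}\label{sec2}

Put $m=n+1$ and let $f$ be a random word in $[m]^n$. Let $\xi_j$ be the number of its letters equal to $j$. For $0\leq k\leq n$, let
\begin{equation*}
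r_k=m-k,\qquad c_k=\xi_{k+1}+\dots+\xi_m
\end{equation*}
count the spots beyond $k$ and the cars that want them. Then $Y_k(f)=r_k-c_k$. Define
\begin{equation*}
M_k=\frac{Y_k(f)}{r_k}=1-\frac{c_k}{r_k},\qquad M_0=\frac1m.
\end{equation*}
Let $\zeta$ be the first $k$ with $M_k=0$, or $\zeta=n$ if there is none. Throughout, $\Delta a_k=a_{k+1}-a_k$.

\begin{lem}
Suppose $(\xi_1,\dots,\xi_m)$ is exchangeable. Then $M_0,\dots,M_n$ is a martingale, and $M_\zeta$ is the indicator of $\{f\in\pfn\}$. Hence $\PP(f\in\pfn)=1/m$.
\label{lem1}
\end{lem}

\begin{proof}
Given $\xi_1,\dots,\xi_k$, the other $r_k$ counts are exchangeable with sum $c_k$, so each has mean $c_k/r_k$. Thus
\begin{equation}
\Delta M_k=\frac{\xi_{k+1}-c_k/r_k}{r_k-1}
\label{21}
\end{equation}
has conditional mean zero. If $f\notin\pfn$, the walk $Y$ fails to stay positive. It cannot jump over $0$, so $M_\zeta=0$. If $f\in\pfn$, then $\zeta=n$ and $c_n=0$, so $M_\zeta=1$. Optional stopping gives $\EE M_\zeta=1/m$.
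\end{proof}

\begin{example}
For $f=(1,3,1)$ the martingale runs $\frac14,\frac23,\frac12,1$. For $f=(1,3,3)$ it runs $\frac14,\frac13,0$, and the game is lost at $\zeta=2$.
\end{example}

From now on $f$ is uniform on $[m]^n$. Lemma~\ref{lem1} gives the familiar count $|\pfn|=(n+1)^{n-1}$. Given $M_0,\dots,M_k$, the variable $\xi_{k+1}$ is binomial$(c_k,1/r_k)$, so \eqref{21} gives
\begin{equation}
\EE\left[(\Delta M_k)^2\mid M_0,\dots,M_k\right]=\frac{c_k}{r_k^2(r_k-1)}=(1-M_k)\,\Delta u_k,
\qquad u_k=\frac1{r_k}-\frac1m.
\label{22}
\end{equation}
Unconditionally, $\xi_{k+1}$ is binomial$(n,1/m)$, so all its factorial moments are at most $1$. Since conditional expectation contracts $L^p$, \eqref{21} also gives
\begin{equation}
\|\Delta M_k\|_p\leq\frac{2\|\xi_{k+1}\|_p}{r_k-1}\leq\frac{C_p}{r_k}.
\label{23}
\end{equation}
Here and below $p\geq2$, and $C_p$ denotes a constant that depends only on $p$ and may change from line to line.

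\section{From gambler's ruin to Brownian excursion}\label{sec3}

The main result is \eqref{12}, with a rate.

\begin{thm}
For each $n$, a uniform $\pi\in\pfn$ and a Brownian excursion $E$ can be defined on one probability space so that, for every $\epsilon>0$,
\begin{equation*}
n^{1/4-\epsilon}\sup_{0\leq x\leq1}\left|\sqrt n\,[F^\pi(x)-x]-E_x\right|\longrightarrow0\qquad\text{in probability}.
\end{equation*}
In particular, \eqref{12} holds in $D[0,1]$.
\label{thm1}
\end{thm}

Applying evaluation at $x$, the maximum and the integral gives the three limits studied by Diaconis and Hicks.

\begin{cor}
Jointly, for fixed $x\in[0,1]$,
\begin{gather*}
\frac{\#\{i:\pi_i\leq nx\}-nx}{\sqrt n}\Longrightarrow E_x,\qquad
\max_{k\leq n}\frac{\#\{i:\pi_i\leq k\}-k}{\sqrt n}\Longrightarrow\max_tE_t,\\
\frac1{n^{3/2}}\left(\frac{n^2}2-\sum_{i=1}^n\pi_i\right)\Longrightarrow\int_0^1E_t\,dt.
\end{gather*}
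\end{cor}

The proof of Theorem~\ref{thm1} takes two lemmas. It draws on the following textbook facts, in which $B$ is a standard Brownian motion in $\mathbb{R}^3$.

\begin{enumerate}
\item[(a)] \textit{Skorokhod embedding} \citep[Thm.~A.1]{hall}. A bounded martingale $M_0,\dots,M_n$ with $M_0$ constant can be realized as $M_k=W(T_k)$, where $W$ is a real Brownian motion started at $M_0$ and $0=T_0\leq\dots\leq T_n$. The pairs $(M_k,T_k)$ are adapted to a filtration $(\calg_k)$, and
\begin{equation*}
\EE[\Delta T_k\mid\calg_k]=\EE[(\Delta M_k)^2\mid M_0,\dots,M_k],\qquad\|\Delta T_k\|_p\leq C_p\|\Delta M_k\|_{2p}^2.
\end{equation*}

\item[(b)] \textit{Burkholder's inequality} \citep[Thm.~2.10, with Minkowski's inequality]{hall}. Martingale differences satisfy $\|\sum d_j\|_p\leq C_p(\sum\|d_j\|_p^2)^{1/2}$.

\item[(c)] \textit{Gambler's ruin} \citep[Ch.~VI, \S3]{revuz}. Let $b\in\mathbb{R}^3$ with $0<|b|<1$. A real Brownian motion started at $|b|$, conditioned to hit $1$ before $0$ and stopped there, has the law of $|b+B(t)|$ stopped on hitting $1$. (Both have generator $\frac12\partial_y^2+\frac1y\partial_y$.)

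\item[(d)] \textit{Brownian paths} \citep[Ch.~I]{revuz}. Brownian motion and Brownian bridge are locally H\"older continuous of every order below $\frac12$. The process $(1-x)B(x/(1-x))$, set to $0$ at $x=1$, is a three-dimensional Brownian bridge.
\end{enumerate}

Apply (a) to the martingale of Section~\ref{sec2}. The values $M_k$ determine the counts $\xi_j$, so we recover a uniform $f$ on the same space by arranging the letters in an independent, uniformly random order. Let $\tau$ be the first time $W$ hits $\{0,1\}$.

\begin{lem}
Almost surely $T_\zeta=\tau$. Consequently $\{f\in\pfn\}=\{W(\tau)=1\}$, and on this event $T_k\leq\tau$ for all $k\leq n$.
\label{lem2}
\end{lem}

\begin{proof}
Since $W(T_\zeta)=M_\zeta\in\{0,1\}$, we have $T_\zeta\geq\tau$. By (a) and the orthogonality of martingale increments,
\begin{equation*}
\EE T_\zeta=\EE\sum_{k<\zeta}(\Delta M_k)^2=\EE(M_\zeta-M_0)^2=M_0(1-M_0).
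\end{equation*}
This is also $\EE\tau$, the mean exit time from $(0,1)$. So $T_\zeta=\tau$. The rest follows from Lemma~\ref{lem1}, since $\zeta=n$ when $f\in\pfn$.
\end{proof}

The second lemma says that the clock $T_k$ is nearly deterministic. It involves no conditioning.

\begin{lem}
For $0\leq k\leq n$, we have $\|T_k-u_k\|_p\leq C_p\,r_k^{-3/2}$.
\label{lem3}
\end{lem}

\begin{proof}
Let $d_j=\Delta T_j-\EE[\Delta T_j\mid\calg_j]$. By (a) and \eqref{22},
\begin{equation*}
T_k-u_k=\sum_{j<k}d_j-\sum_{j<k}M_j\,\Delta u_j.
\end{equation*}
By (a) and \eqref{23}, $\|d_j\|_p\leq C_p\,r_j^{-2}$. By (b) and \eqref{23}, $\|M_j\|_p\leq C_p\,r_j^{-1/2}$. Also $\Delta u_j\leq2r_j^{-2}$. Using (b) on the first sum and the triangle inequality on the second,
\begin{equation*}
\|T_k-u_k\|_p\leq C_p\Big(\sum_{r>r_k}r^{-4}\Big)^{1/2}+C_p\sum_{r>r_k}r^{-5/2}\leq C_p\,r_k^{-3/2}.\qedhere
\end{equation*}
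\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\QQ=\PP(\,\cdot\mid f\in\pfn)$. Under $\QQ$ the word $\pi=f$ is uniform on $\pfn$. Fix $b\in\mathbb{R}^3$ with $|b|=1/m$. By Lemma~\ref{lem2} and (c), after enlarging the space there is a three-dimensional Brownian motion $B$ under $\QQ$ with $W(t)=|b+B(t)|$ for $t\leq\tau$. (Sample $B$ from its conditional law given the stopped radial path.) Since $T_k\leq\tau$,
\begin{equation}
Y_k=r_k\,|b+B(T_k)|,\qquad0\leq k\leq n.
\label{31}
\end{equation}
By (d) and Brownian scaling,
\begin{equation}
E_x=\sqrt m\,(1-x)\left|B\!\left(\frac{x}{m(1-x)}\right)\right|
\quad\text{is an excursion, and}\quad\sqrt m\,E_{k/m}=r_k\,|B(u_k)|.
\label{32}
\end{equation}
It remains to compare \eqref{31} with \eqref{32}.

Fix $0<\delta<\min(\epsilon,1)/2$ and take $p>2/\delta$. Since $\QQ\leq m\PP$, Lemma~\ref{lem3} and Markov's inequality give
\begin{equation}
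\QQ\left\{|T_k-u_k|>m^\delta r_k^{-3/2}\text{ for some }k\right\}\leq m\cdot m\cdot C_p\,m^{-p\delta}\longrightarrow0.
\label{33}
\end{equation}
Let $\sigma$ be the first time $|B|=2$, and let $H$ be the H\"older constant of order $\frac12-\delta$ of $B$ on $[0,\max(1,\sigma)]$. It is finite, and its law does not depend on $n$. We have $u_k\leq1$ and $T_k\leq\tau\leq\sigma$. So, off the event in \eqref{33}, for every $k\leq n$,
\begin{equation}
\left|Y_k-\sqrt m\,E_{k/m}\right|\leq r_k|b|+r_kH\left(m^\delta r_k^{-3/2}\right)^{1/2-\delta}\leq1+Hm^{1/4+2\delta}.
\label{34}
\end{equation}
Finally, for $x\in[0,1]$ take $k=\lfloor nx\rfloor$. Then $n[F^\pi(x)-x]$ is within $2$ of $Y_k$, and $k/m$ is within $2/m$ of $x$. The excursion is bounded and H\"older continuous of order $\frac14$, with random constants whose laws do not depend on $n$. Dividing \eqref{34} by $\sqrt n$ shows that the supremum in the theorem is $O(n^{-1/4+2\delta})$ in probability, and $2\delta<\epsilon$.
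\end{proof}

\begin{remark}
The parking event has probability $1/m$, so an approximation to it would have to be very accurate to survive conditioning. Lemma~\ref{lem2} removes the need for one. The rarity of the event then enters only as one factor $m$ in \eqref{33}.
\end{remark}

\section{Coordinates and ensembles}\label{sec4}

This section proves Theorem 1, Corollary 1 and Theorems 8, 10 and 11 of \citet{dh}. The ideas here are not new. Splitting at an empty spot is used by \citet{knuth} and \citet{kenyon}, and the second proof is the symmetry argument of Diaconis and Hicks with Lemma~\ref{lem1} in place of rotation. The walk \eqref{11} shortens the bookkeeping.

For $w\in[n]^{n-1}$ let $A_w=\{j:(j,w)\in\pfn\}$. Let $\pf_0$ consist of the empty word.

\begin{thm}
For $k\in[n]$, $A_w=[k]$ if and only if $w$ is a shuffle of $\alpha$ and $\beta+(k,\dots,k)$ for some $\alpha\in\pf_{k-1}$ and $\beta\in\pf_{n-k}$.
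\label{thm2}
\end{thm}

\begin{cor}
The number of $\pi\in\pfn$ with $\pi_1=j$ is
\begin{equation*}
\sum_{k=j}^n\binom{n-1}{k-1}k^{k-2}(n-k+1)^{n-k-1}.
\end{equation*}
\label{cor2}
\end{cor}

\begin{remark}
The definition of a shuffle in the arXiv version of \citet{dh} shifts $\beta$ by $k-1$. The intended shift is $k$, as in their Lemma 4.
\end{remark}

Next, split $[n]$ into disjoint ordered lists, and label each list with one of $<$, $>$, $\leq$, $\geq$, $=$. Let $G$ be the set of words in $[m]^n$ whose letters, read along each list, satisfy that list's relation.

\begin{thm}
For $\pi$ uniform in $\pfn$ and $f$ uniform in $[n+1]^n$, $\PP(\pi\in G)=\PP(f\in G)$. In particular, $\pi$ and $f$ have identically distributed descent sets. The same holds for ascents, weak descents, weak ascents and repeats.
\label{thm3}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm2} and Corollary~\ref{cor2}]
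Note that $Y_n(w)=0$. Putting $j$ in front of $w$ adds $1$ to $Y_i$ for $i\geq j$ and changes nothing else. So $A_w=[k]$ exactly when $Y_0(w),\dots,Y_n(w)$ are nonnegative with first zero at $k$, and $A_w$ is empty if any of them is negative. A first zero at $k$ is reached from height $1$, which forces $w$ to have $k-1$ letters below $k$ and none equal to $k$. Any word with this property is a shuffle of its small letters $\alpha$ and its large letters $\beta+(k,\dots,k)$, and
\begin{equation*}
Y_i(w)=Y_i(\alpha)\quad(i<k),\qquad Y_{k+i}(w)=Y_i(\beta)-1\quad(i\geq0).
\end{equation*}
So the condition on $Y(w)$ says precisely that $\alpha$ and $\beta$ park. For the corollary, choose $k\geq j$, the positions of $\alpha$, and the two parking functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
A word in $G$ is specified by the multiset of letters on each list. Depending on the label, this multiset is arbitrary, free of repeats, or constant. Each restriction is invariant under permuting the alphabet $[m]$. So the counts $\xi_j$ remain exchangeable given $f\in G$, and Lemma~\ref{lem1} gives $\PP(f\in\pfn\mid f\in G)=1/m$. Thus the events $f\in G$ and $f\in\pfn$ are independent, which is the first claim. The words with a descent at every position of a given set form such a $G$, so inclusion--exclusion gives the second. The other four relations are handled identically.
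\end{proof}

\section{Some open problems}\label{sec5}

The exponent $\frac14$ in Theorem~\ref{thm1} is the usual one for Skorokhod embedding, and we make no claim that it is sharp. For finer estimates, \citet{chassaing} use the Koml\'os--Major--Tusn\'ady coupling. Is there a coupling of that accuracy in which parking is still exactly a ruin event?

Lemma~\ref{lem2} depends on the fact that $Y$ cannot jump over $0$. For rational parking functions the corresponding walk can overshoot its barrier. Is there a corrected martingale for which the lemma survives?

\begin{thebibliography}{99}

\bibitem[Biane(1986)]{biane}
\textsc{Biane, P.} (1986). Relations entre pont et excursion du mouvement brownien r\'eel. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, \textbf{22} 1--7.

\bibitem[Brillinger(1969)]{brillinger}
\textsc{Brillinger, D.~R.} (1969). An asymptotic representation of the sample distribution function. \textit{Bull. Amer. Math. Soc.}, \textbf{75} 545--547.

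\bibitem[Caravenna and Chaumont(2013)]{caravenna}
\textsc{Caravenna, F.} and \textsc{Chaumont, L.} (2013). An invariance principle for random walk bridges conditioned to stay positive. \textit{Electron. J. Probab.}, \textbf{18} no.~60.

\bibitem[Chassaing and Marckert(2001)]{chassaing}
\textsc{Chassaing, P.} and \textsc{Marckert, J.-F.} (2001). Parking functions, empirical processes, and the width of rooted labeled trees. \textit{Electron. J. Combin.}, \textbf{8} R14.

\bibitem[Diaconis and Hicks(2017)]{dh}
\textsc{Diaconis, P.} and \textsc{Hicks, A.} (2017). Probabilizing parking functions. \textit{Adv. in Appl. Math.}, \textbf{89} 125--155. Numbering here follows arXiv:1611.09821.

\bibitem[Hall and Heyde(1980)]{hall}
\textsc{Hall, P.} and \textsc{Heyde, C.~C.} (1980). \textit{Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem[Hambly et~al.(2003)]{hkk}
\textsc{Hambly, B.~M.}, \textsc{Kersting, G.} and \textsc{Kyprianou, A.~E.} (2003). Law of the iterated logarithm for oscillating random walks conditioned to stay non-negative. \textit{Stochastic Process. Appl.}, \textbf{108} 327--343.

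\bibitem[Kaigh(1976)]{kaigh}
\textsc{Kaigh, W.~D.} (1976). An invariance principle for random walk conditioned by a late return to zero. \textit{Ann. Probab.}, \textbf{4} 115--121.

\bibitem[Kenyon and Yin(2021)]{kenyon}
\textsc{Kenyon, R.} and \textsc{Yin, M.} (2021). Parking functions: From combinatorics to probability. arXiv:2103.17180.

\bibitem[Knuth(1998)]{knuth}
\textsc{Knuth, D.~E.} (1998). Linear probing and graphs. \textit{Algorithmica}, \textbf{22} 561--568.

\bibitem[Konheim and Weiss(1966)]{konheim}
\textsc{Konheim, A.~G.} and \textsc{Weiss, B.} (1966). An occupancy discipline and applications. \textit{SIAM J. Appl. Math.}, \textbf{14} 1266--1274.

\bibitem[Revuz and Yor(1999)]{revuz}
\textsc{Revuz, D.} and \textsc{Yor, M.} (1999). \textit{Continuous Martingales and Brownian Motion}. 3rd ed. Springer, Berlin.

\bibitem[Tak\'acs(1967)]{takacs}
\textsc{Tak\'acs, L.} (1967). \textit{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, New York.

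\bibitem[Vervaat(1979)]{vervaat}
\textsc{Vervaat, W.} (1979). A relation between Brownian bridge and Brownian excursion. \textit{Ann. Probab.}, \textbf{7} 143--149.

\end{thebibliography}

\end{document}
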